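\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trdeg}{tr\,deg_{\mathbb C}}

\title[Unlikely intersections of foliations]{An elementary approach to unlikely intersections of codimension one foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Barbosa and Pereira on $q+1$ codimension one foliations whose intersection has codimension $q$. The transversely projective structures are given by an explicit formula.
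\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{BP}, G. S. Barbosa and J. V. Pereira described what happens when $q+1$ codimension one foliations on a projective manifold meet along a foliation of codimension only $q$. Their work extends to $q\ge 3$ a theorem of D. Cerveau \cite{Cerveau} on pencils. The purpose of this note is to give an elementary proof of their main result, in the precise form of \cite[Theorem B and Remark 1.1]{BP}. Foliations and transverse structures are always allowed to be singular.

\begin{THM}[Barbosa--Pereira]\label{THM:main}
Let $q\ge 3$, and let $\F_1,\ldots,\F_{q+1}$ be codimension one foliations on a projective manifold $X$, any $q$ of which intersect along the same codimension $q$ foliation $\G$. Let $\C(X/\G)$ be the field of rational first integrals of $\G$, put $\delta=\trdeg\C(X/\G)$, and let $\pi:X\dashrightarrow Y$ be a dominant rational map to a projective manifold of dimension $\delta$ with $\pi^*\C(Y)=\C(X/\G)$.
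\begin{enumerate}
\item If $\delta=q$, each $\F_i$ is the pull-back under $\pi$ of a foliation on $Y$.
\item If $2\le\delta\le q-1$, then for some $e\le\delta$, and after reordering, $\F_1,\ldots,\F_e$ are pull-backs under $\pi$ and the remaining $q+1-e\ge q+1-\delta$ foliations are transversely projective.
\item If $\delta\le 1$, each $\F_i$ is transversely projective.
\end{enumerate}
\end{THM}

The proof in \cite{BP} has two stages. The first uses the eigenspaces of Bott's partial connection and the theorem on pencils to show that either all the $\F_i$ are transversely affine or $\G$ is transversely parallelizable. The second restricts $\G$ to a general fiber of $\pi$, where it becomes a transversely Lie foliation with Zariski dense general leaf \cite{Bonnet}. The Lie--Tits description of codimension one subalgebras \cite{Tits} then gives a projective structure on the fiber, and a theorem of Loray, Pereira and Touzet \cite[Theorem 3.1]{LPT} extends it to $X$.

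We keep the dichotomy of the first stage, with a shorter proof, and replace the second stage by a direct computation on $X$. The point is that the transverse coframe of $\G$ can be chosen to consist of \emph{integrable} forms. Call a rational $1$-form $\omega$ \emph{basic} for $\G$ if $\omega(v)=0$ and $i_vd\omega=0$ for every vector field $v$ tangent to $\G$.

\begin{THM}\label{THM:basic}
Let $\G$ be a foliation on a projective manifold $X$, and let $f_1,\ldots,f_\delta$ be a transcendence basis of $\C(X/\G)$ over $\C$. Let $\omega_1,\ldots,\omega_r$ be integrable basic forms such that $df_1,\ldots,df_\delta,\omega_1,\ldots,\omega_r$ is a basis of the conormal space of $\G$ at a general point. Then each $\omega_i$ defines a transversely projective foliation, which is transversely affine if $r\le 2$.
\end{THM}

For such a coframe the identity $d^2=0$ leaves very little freedom. Either an affine structure is immediately visible, or a rescaling makes all the relevant structure functions equal to $0$ or $\pm1$, and a projective structure is given by formula \eqref{E:answer}. None of the results quoted above is used. Beyond exterior calculus over $\C(X)$, we need only the existence of the smooth model $Y$.

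The closest earlier result to Theorem \ref{THM:basic} is due to Cerveau, Lins Neto, Loray, Pereira and Touzet \cite[Theorem 1.1]{GV}, following their paper \cite{Reduction}. They show that a foliation with a Godbillon--Vey sequence is transversely projective or is a pull-back under a reduction map attached to the sequence, and they observe that the structure is affine when the fibers of this map are small. Theorem \ref{THM:basic} is an instance of the same phenomenon. Our contribution is its direct proof, in which the integrability of the whole coframe takes the place of Godbillon--Vey sequences and Lie theory.

As a by-product we recover the case $q=2$, proved in \cite{Cerveau} for $X=\mathbb P^3$ and in \cite[Theorem A]{BP} in general.

\begin{THM}[Cerveau, Barbosa--Pereira]\label{THM:pencil}
Let $\omega_1,\omega_2$ be rational $1$-forms on a projective manifold, with $\omega_1\wedge\omega_2\neq0$, all of whose $\C$-linear combinations are integrable. Then the foliations in this pencil are all transversely affine, or are all pull-backs under one dominant rational map to a projective surface.
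\end{THM}

\subsection*{Structure of the paper}
Section \ref{S:concepts} fixes the notation and contains two short lemmas. Section \ref{S:reduction} reduces the problem to the case of basic forms. Theorems \ref{THM:basic} and \ref{THM:main} are proved in Section \ref{S:projective}. Section \ref{S:pencils}, which is not needed for them, proves Theorem \ref{THM:pencil}.

\section{Basic concepts}\label{S:concepts}

\subsection{Codimension one foliations}
Let $X$ be a complex projective manifold and $K=\C(X)$. All forms and vector fields are rational, and linear algebra is over $K$.

A codimension one foliation is given by a non-zero $1$-form $\omega$, determined up to a factor in $K^*$, which is integrable: $\omega\wedge d\omega=0$. Equivalently, $d\omega=\theta\wedge\omega$ for some $1$-form $\theta$. We call $\theta$ a \emph{cofactor} of $\omega$. It is unique up to adding a multiple of $\omega$, and $d^2\omega=0$ gives
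\begin{equation}\label{E:d2}
d\theta\wedge\omega=0 .
\end{equation}

As in \cite[Section 3.5]{BP}, the foliation is \emph{transversely affine} if it is defined by a form $\omega$ having a closed cofactor $\theta$. It is \emph{transversely projective} if there are $1$-forms $\alpha_0,\alpha_1,\alpha_2$, with $\alpha_0$ defining the foliation, such that
\begin{equation}\label{E:triple}
d\alpha_0=\alpha_0\wedge\alpha_1,\qquad d\alpha_1=\alpha_0\wedge\alpha_2,\qquad d\alpha_2=\alpha_1\wedge\alpha_2 .
\end{equation}
The triple $(\omega,-\theta,0)$ shows that transversely affine foliations are transversely projective.

\subsection{Contraction along a foliation}
Let $\G$ be a foliation of codimension $q$ on $X$. We write $T$ for the space of vector fields tangent to $\G$, and $N$ for the space of $1$-forms vanishing on $T$. Thus $\dim N=q$.

\begin{lemma}\label{L:contraction}
Let $\omega\in N$ be a non-zero integrable form with cofactor $\theta$. For all $v\in T$ and $a\in K$,
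\begin{align}
i_v\,d(a\omega)&=\bigl(v(a)+a\,\theta(v)\bigr)\,\omega, \label{E:first}\\
i_v\,d\theta&\in K\omega. \label{E:second}
\end{align}
In particular, $\omega$ is basic if and only if $\theta\in N$.
\end{lemma}

\begin{proof}
Contract $d(a\omega)=(da+a\theta)\wedge\omega$ and \eqref{E:d2} with $v$, and use $\omega(v)=0$.
\end{proof}

\subsection{The field of rational first integrals}
Put $k=\C(X/\G)=\{f\in K : df\in N\}$. As a subfield of $K$ containing $\C$, it is finitely generated over $\C$. By resolution of singularities, $k=\pi^*\C(Y)$ for a dominant rational map $\pi:X\dashrightarrow Y$ to a projective manifold of dimension $\delta=\trdeg k$.

Let $W\subset N$ be the $K$-span of the differentials of the elements of $k$. Since the characteristic is zero, any transcendence basis $f_1,\ldots,f_\delta$ of $k$ yields a basis $df_1,\ldots,df_\delta$ of $W$.

\begin{lemma}\label{L:pullback}
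The foliation defined by a non-zero integrable form $\omega\in W$ is the pull-back under $\pi$ of a foliation on $Y$.
\end{lemma}

\begin{proof}
After reordering the $f_s$ and rescaling, $\omega=df_1+\sum_{s\ge2}b_s\,df_s$ with $b_s\in K$. For $v\in T$, the form $i_vd\omega=\sum_{s\ge2}v(b_s)\,df_s$ is a multiple of $\omega$ by \eqref{E:first}. It has no term in $df_1$, so it vanishes. Hence $b_s\in k$ for all $s$, and $\omega$ is the pull-back of a $1$-form on $Y$. That form is integrable because $\pi$ is dominant.
\end{proof}

\section{Reduction to basic forms}\label{S:reduction}

The following dichotomy is due to Barbosa and Pereira, see \cite[Corollary 4.5, Proposition 4.9 and Corollary 5.4]{BP}. The normalization in the proof is classical in web geometry, where the differences $c_{ij}-c_{lj}$ below measure the torsion of the web \cite{Goldberg}. The argument in the first case is essentially that of \cite[Theorem 1.1]{Barbosa}.

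\begin{prop}\label{P:dichotomy}
Under the assumptions of Theorem \ref{THM:main}, either every $\F_i$ is transversely affine, or every $\F_i$ is defined by a form which is basic for $\G$.
\end{prop}

\begin{proof}
Let $\omega_i$ define $\F_i$. By assumption, any $q$ of these forms are a basis of $N$. So they satisfy a linear relation, unique up to a factor, and none of its coefficients is zero. After rescaling, the relation is
\[
\omega_1+\cdots+\omega_{q+1}=0 .
\]
Let $\theta_i$ be a cofactor of $\omega_i$. Differentiating the relation and contracting with $v\in T$ gives $\sum_i\theta_i(v)\,\omega_i=0$. By uniqueness of the relation, $\theta_i(v)$ is a function $\lambda(v)$ independent of $i$. Thus $\theta_i-\theta_{q+1}\in N$, and we can write
\[
\theta_i=\theta_{q+1}+\sum_{j=1}^q c_{ij}\,\omega_j ,\qquad 1\le i\le q .
\]

Suppose first that, for each $j$, the functions $c_{ij}$ with $i\neq j$ have a common value $c_j$. Then $\theta=\theta_{q+1}+\sum_j c_j\omega_j$ differs from $\theta_i$ by a multiple of $\omega_i$. So $\theta$ is a cofactor of $\omega_1,\ldots,\omega_q$, and hence of $\omega_{q+1}$. By \eqref{E:d2}, the $2$-form $d\theta$ is divisible by the three independent forms $\omega_1,\omega_2,\omega_3$. Therefore $d\theta=0$, and every $\F_i$ is transversely affine.

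Otherwise, after reordering, $c=c_{13}-c_{23}\neq0$. Let $v\in T$. By \eqref{E:first},
\[
i_v\,d(\theta_1-\theta_2)=\sum_{j=1}^q\bigl(v(c_{1j}-c_{2j})+(c_{1j}-c_{2j})\lambda(v)\bigr)\,\omega_j .
\]
By \eqref{E:second}, this form lies in $K\omega_1+K\omega_2$. Its coefficient along $\omega_3$ must vanish, so $v(c)+c\,\lambda(v)=0$. By \eqref{E:first} again, $c\,\omega_1,\ldots,c\,\omega_{q+1}$ are basic.
\end{proof}

\section{Foliations defined by basic forms}\label{S:projective}

\subsection{The structure equations}
Let $\omega_1,\ldots,\omega_r$ be as in Theorem \ref{THM:basic}, so that $N=W\oplus K\omega_1\oplus\cdots\oplus K\omega_r$. The cofactors of $\omega_i$ lie in $N$ by Lemma \ref{L:contraction}. Exactly one of them has the form
\[
\theta_i=w_i+\sum_{j=1}^r a_{ij}\,\omega_j,\qquad w_i\in W,\quad a_{ij}\in K,\quad a_{ii}=0 .
\]

\begin{lemma}\label{L:structure}
The functions $a_{ij}$ belong to $k$, and
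\begin{align}
da_{ij}+a_{ij}\,w_j&=0 &&\text{for all } i,j, \label{E:linear}\\
a_{ij}\,a_{jl}&=a_{il}\,a_{lj} &&\text{for pairwise distinct } i,j,l, \label{E:quadratic}\\
d\theta_i&=\omega_i\wedge\textstyle\sum_j a_{ij}\,a_{ji}\,\omega_j &&\text{for all } i. \label{E:curvature}
\end{align}
\end{lemma}

\begin{proof}
Write $w_i=\sum_s b_{is}\,df_s$. As the forms $df_s$ and $\omega_j$ are basic, for $v\in T$ we have
\[
i_v\,d\theta_i=\sum_s v(b_{is})\,df_s+\sum_{j\neq i}v(a_{ij})\,\omega_j .
\]
By \eqref{E:second} this is a multiple of $\omega_i$, so it is zero. Thus $a_{ij},b_{is}\in k$, and consequently $da_{ij}\in W$ and $dw_i\in\bigwedge^2W$. Now
\[
d\theta_i=dw_i+\sum_j\,(da_{ij}+a_{ij}w_j)\wedge\omega_j+\sum_{j,l}a_{ij}\,a_{jl}\;\omega_l\wedge\omega_j .
\]
We read this expression in the decomposition
\[
\textstyle\bigwedge^2N=\bigwedge^2W\ \oplus\ \bigoplus_j\,(W\wedge\omega_j)\ \oplus\ \bigoplus_{l<j}K\,\omega_l\wedge\omega_j .
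\]
Since $d\theta_i\wedge\omega_i=0$, every component not involving $\omega_i$ vanishes. This gives $dw_i=0$, \eqref{E:linear} and \eqref{E:quadratic}. As $a_{ii}=0$, only the terms of the last sum with $l=i$ remain, which is \eqref{E:curvature}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:basic}}
It suffices to treat $\omega_1$. If $a_{1j}a_{j1}=0$ for all $j$, then $\theta_1$ is closed by \eqref{E:curvature}, and the foliation is transversely affine. So we may assume $a_{12}a_{21}\neq0$.

Multiplying one form $\omega_j$ by $g\in k^*$ preserves the hypotheses. It adds $dg/g$ to $w_j$, divides $a_{ij}$ by $g$ for every $i$, and changes nothing else. We may therefore assume that $a_{21}=1$ and that every $a_{1j}$ is $0$ or $1$. Put
\[
J=\{j : a_{1j}=1\},\qquad \eps_j=a_{j1},
\]
so that $1\notin J$, $2\in J$ and $\eps_2=1$. By \eqref{E:linear}, $w_1=0$ and $w_j=0$ for all $j\in J$. In particular, $\theta_1=\sum_{j\in J}\omega_j$.

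Let $j\in J$ and $l\notin\{1,j\}$. Equation \eqref{E:quadratic} for the triples $(1,j,l)$ and $(j,1,l)$ reads
\[
a_{jl}=a_{1l}\,a_{lj},\qquad \eps_j\,a_{1l}=a_{jl}\,\eps_l .
\]
If $l\notin J$, we get $a_{jl}=0$. If $l\in J$, we get $a_{jl}=a_{lj}$ and $\eps_j=a_{jl}\eps_l$. Then $\eps_j^2=a_{jl}\eps_j\eps_l$ is symmetric in $j$ and $l$, so $\eps_j^2=\eps_l^2$. Since $\eps_2=1$, it follows that $\eps_j=\pm1$ for all $j\in J$, and that $a_{jl}=\eps_j\eps_l$ for distinct $j,l\in J$.

This determines $\theta_j$ for every $j\in J$. Setting $\eta=\sum_{l\in J}\eps_l\,\omega_l$, we obtain
\[
d\omega_j=\eps_j\,(\omega_1+\eta)\wedge\omega_j,\qquad j\in J .
\]
Summing these equations, first as they stand and then multiplied by $\eps_j$, gives
\[
d\theta_1=\omega_1\wedge\eta,\qquad d\eta=(\omega_1+\eta)\wedge\theta_1 .
\]
Together with $d\omega_1=\theta_1\wedge\omega_1$, the second identity yields
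\[
d\bigl(\eta+\tfrac12\omega_1\bigr)=\bigl(\eta+\tfrac12\omega_1\bigr)\wedge\theta_1 .
\]
Hence the triple
\begin{equation}\label{E:answer}
(\alpha_0,\alpha_1,\alpha_2)=\bigl(\omega_1,\ -\theta_1,\ -\eta-\tfrac12\omega_1\bigr)
\end{equation}
satisfies \eqref{E:triple}, and $\omega_1$ defines a transversely projective foliation.

Finally, if $r\le2$ then $J=\{2\}$ and $\eta=\theta_1$. In this case $\theta_1+\omega_1$ is a closed cofactor of $\omega_1$. \qed

\subsection{Proof of Theorem \ref{THM:main}}
Let $\omega_i$ define $\F_i$. If $\omega_i\in W$, then $\F_i$ is a pull-back under $\pi$ by Lemma \ref{L:pullback}.

If $\omega_i\notin W$, we claim that $\F_i$ is transversely projective. By Proposition \ref{P:dichotomy}, we may assume that $\omega_1,\ldots,\omega_{q+1}$ are basic. They span $N$, so $\omega_i$ belongs to a subfamily which projects to a basis of $N/W$. Theorem \ref{THM:basic} applied to this subfamily proves the claim.

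It remains to count. If $\delta=q$ then $W=N$, which gives (1). If $\delta<q$, any $\delta+1$ of the $\omega_i$ are independent, so at most $\delta$ of them lie in $W$. This gives (2), and also (3) when $\delta=0$. When $\delta=1$, a form in $W$ defines the same foliation as the closed form $df_1$, and that foliation is transversely affine. This completes the proof of (3). \qed

\section{Pencils of foliations}\label{S:pencils}

This section proves Theorem \ref{THM:pencil}. The computation leading to \eqref{E:Cerveau} is Cerveau's \cite{Cerveau}, see also \cite[Proposition 5.3]{BP}.

Let $\G$ be the codimension two foliation with $N=K\omega_1+K\omega_2$, and let $\theta_i$ be a cofactor of $\omega_i$. The integrability of $\omega_1+\omega_2$ means that $(\theta_1-\theta_2)\wedge\omega_1\wedge\omega_2=0$. After modifying each $\theta_i$ by a multiple of $\omega_i$, we may thus assume $\theta_1=\theta_2=\theta$. Then $\theta$ is a cofactor of every member of the pencil, and we are done if it is closed.

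Otherwise \eqref{E:d2} gives $d\theta=a\,\omega_1\wedge\omega_2$ with $a\neq0$. Differentiating, we find $(da+2a\theta)\wedge\omega_1\wedge\omega_2=0$, that is,
\begin{equation}\label{E:Cerveau}
\theta+\frac{da}{2a}=c_1\omega_1+c_2\omega_2
\end{equation}
for some $c_1,c_2\in K$. As $d\theta\neq0$, we may assume $c_1\neq0$. Differentiate \eqref{E:Cerveau} and contract with $v\in T$. Since $i_vd\theta=0$, Equation \eqref{E:first} gives $v(c_1)+c_1\theta(v)=0$. Hence $c_1\omega$ is basic for every $\omega$ in the pencil.

If $\delta=2$ then $W=N$, and Lemma \ref{L:pullback} applies to the whole pencil. If $\delta\le1$, a member lying in $W$ is proportional to $df_1$, so it defines a transversely affine foliation. Any other member can be completed by members of the pencil to a basis of $N/W$. After multiplication by $c_1$, Theorem \ref{THM:basic} applies with $r\le2$ and shows that the corresponding foliation is transversely affine. \qed

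\end{document}
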